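# Multiple barrier crossings and fractional logarithmic slopes of the dielectric constant in glasses with nuclear quadrupoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonant dielectric susceptibility of tunneling systems that carry $n$ quadrupolar nuclei, at temperatures below the nuclear level spacing. The existing theory multiplies the tunneling amplitude by the overlap of the nuclear ground states in the two wells. It predicts a plateau followed, on cooling, by the usual logarithm. We treat the problem to all orders in the tunneling amplitude, with an error only logarithmic in $n$. The overlap law is proved for spin 3/2, for axial spin 1, and for any spin with non-degenerate ground states at weak mismatch or in a strong magnetic field. In general, however, it fails at leading order, because processes with $k=3,5,\dots$ crossings of the barrier can be exponentially stronger than a single crossing. The plateau is then shortened, and the dielectric constant is piecewise linear in $\ln T$, with slopes equal to $1/k$ of the standard one. For spin 2 we find the lower edge of the plateau in closed form. The overlap law fails precisely for rotation angles between $35.3^\circ$ and $56.6^\circ$, where infinitely many slopes appear.

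## I. Introduction

When a tunneling particle is coupled to other degrees of freedom, their state must change as the particle moves between potential wells. The standard way to account for this is to multiply the tunneling amplitude by the overlap of the initial and final states. This rule underlies the theory of small polarons and much of the theory of dissipative tunneling [1,2].

Glasses offer a direct way to examine it. Below 1 K their properties are governed by two-level systems (TLS's), whose asymmetries $\Delta$ and tunneling amplitudes $\Delta_0<W$ have the distribution [3]

$$P(\Delta,\Delta_0)=P/\Delta_0. \tag{1}$$

The resonant susceptibility essentially counts the TLS's whose minimum splitting exceeds $T$. In units of $P\mu_0^2/3$, where $\mu_0$ is the dipole moment, it is $\chi\approx\ln(W/T)$. In several glasses this growth stops at a few millikelvin [4].

Würger, Fleischmann and Enss [5] pointed out that tunneling atoms carry nuclear quadrupoles, which see different electric field gradients in the two wells. Burin, Polishchuk, Fulde and Sereda [6,7] applied the overlap rule to a TLS with $n$ such nuclei and obtained

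$$\chi\approx\begin{cases}\ln(W/2\lambda_*),&2\lambda_*\eta_*<T<2\lambda_*,\\ \ln(W\eta_*/T),&T<2\lambda_*\eta_*.\end{cases} \tag{2}$$

Here $\eta_*=\eta^n$ is the overlap of the nuclear ground states, $\lambda_*\sim nb$, and $b$ is the quadrupole constant. We call Eq. (2) the overlap law. It was supported by a low-order estimate and by a model in which oscillators replace the spins. Related studies [8–10] address mainly $T\gg b$ and a single nucleus. We know of no controlled treatment of the low-temperature regime.

The difficulty is that the term kept in Eq. (2) is exponentially small in $n$. A higher-order term can exceed it even when the admixture of excited nuclear states is tiny. We show that this happens in the very model of Ref. [6]. We derive the law that replaces Eq. (2), and we prove Eq. (2) for broad classes of nuclei.

Section II introduces the model and the overlaps associated with repeated crossings. Section III states the results for the susceptibility, which are derived in Section IV. In Section V we evaluate the overlaps for particular spins. Section VI treats weak mismatch and the magnetic field. Sections VII and VIII discuss real systems and the limits of the results.

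## II. Model

### A. Nuclear quadrupole interaction

The Hamiltonian of a tunneling system is [5,6]

$$\hat H=-\Delta_0s^x-\Delta s^z+(\tfrac12-s^z)H_l+(\tfrac12+s^z)H_r,\qquad H_{l,r}=\sum_{i=1}^n h^{(i)}_{l,r}. \tag{3}$$

The operators $h_{l,r}^{(i)}$ contain the quadrupole and Zeeman energies of nucleus $i$ in the left and right wells. Each acts on at most $d$ states, with $d\ge2$, and the nuclei may all be different.

We assume that each operator has a non-degenerate ground state, $|l\rangle$ or $|r\rangle$. The ground state energies can be set to zero by shifting $\Delta$ and the origin of energy, which leaves Eq. (1) unchanged. We put $\hbar=k_B=1$ and take the smallest nuclear gap as the unit of energy. All single-nucleus excitation energies then lie in an interval $[1,M]$.

The example used in Ref. [6] is the axial model with integer spin $I$ and $b=1$,

$$h_{l,r}=(\mathbf I\cdot\mathbf u_{l,r})^2,\qquad \mathbf u_l\cdot\mathbf u_r=\cos\phi,\qquad \langle l|r\rangle=P_I(\cos\phi), \tag{4}$$

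where $P_I$ is a Legendre polynomial.

Spin 3/2 in zero field is also covered, despite its Kramers degeneracy. Any traceless quadrupole Hamiltonian of this spin has two doubly degenerate levels, so its square is a scalar. Applying this to $h_l$, $h_r$ and their sum shows that their traceless parts lie in the span of two anticommuting matrices with unit square. Both therefore act on a pseudospin 1/2, and the Kramers label is a spectator that drops out of $\chi$.

### B. Repeated crossings and their overlaps

Consider an imaginary-time path that leads from the right well to the left one through an odd number $k$ of crossings. One nucleus contributes the factor

$$f_k(\tau)=\langle l|e^{-\tau_1h_r}e^{-\tau_2h_l}\cdots e^{-\tau_{k-2}h_r}e^{-\tau_{k-1}h_l}|r\rangle . \tag{5}$$

We define

$$\eta_k=\max_{0\le\tau_j\le\infty}|f_k(\tau)|,\qquad \eta_\infty=\sup_k\eta_k,\qquad \eta_{k*}=\prod_i\eta_k^{(i)} . \tag{6}$$

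The usual overlaps are $\eta=\eta_1$ and $\eta_*=\eta_{1*}$.

Setting one time to zero removes two crossings, so $\eta_1\le\eta_3\le\dots\le1$. Setting one time to infinity inserts a ground state projector. This splits $f_k$ into an amplitude of lower order and a factor of modulus at most one. Hence

$$|f_k|\le\eta_{k-2}\quad\text{if some }\tau_j\text{ equals }0\text{ or }\infty. \tag{7}$$

Each exponential in Eq. (5) can only reduce the norm of the state, but it also changes its direction. Thus $\eta_3$ may exceed $\eta_1$, much as a polarizer inserted between two crossed ones increases the transmission.

## III. Resonant susceptibility

Let $t=\Delta_0/2$. Let $E_\alpha$ be the levels of $\hat H$, and $p_\alpha$ their Gibbs weights. Primes on energies denote derivatives with respect to $\Delta$. The resonant susceptibility is [6]

$$\chi=\int_0^{W/2}\frac{dt}{t}K(t),\qquad K=\int_{-\infty}^\infty\chi_1\,d\Delta, \tag{8}$$

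$$\chi_1=-\sum_\alpha p_\alpha E_\alpha''=\sum_{E_\alpha\ne E_\beta}|s^z_{\alpha\beta}|^2\frac{p_\alpha-p_\beta}{E_\beta-E_\alpha}\ge0 . \tag{9}$$

The free energy satisfies $-F''=\chi_1+V/T$, where $V$ is the thermal variance of $E'_\alpha$. Since $F'(\mp\infty)=\pm1/2$,

$$K=1-\frac1T\int V\,d\Delta,\qquad 0\le K\le1. \tag{10}$$

This extends the zero-temperature sum rule of Ref. [6]. Without nuclei $K=K_0(\Delta_0/T)$, where

$$K_0(u)=\frac12\int_0^\pi \sin\vartheta\,\tanh\frac{u}{2\sin\vartheta}\,d\vartheta,\qquad \tanh\frac u2\le K_0\le\min\Big(1,\frac{\pi u}{4}\Big). \tag{11}$$

The effect of repeated crossings can be anticipated as follows. A process of order $k$ gives a splitting of roughly $\eta_k^nt^k$. This exceeds $T$ when $t>(T/\eta_k^n)^{1/k}$. The smallest of these thresholds cuts off the integral (8), and the power $1/k$ becomes the slope of the logarithm.

We now state the precise results. They hold for

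$$1/T\ge16\ln(nd),\qquad W\ge nM, \tag{12}$$

and their accuracy is measured by $\mathcal R=\ln(nM)+\ln\ln(1/T)$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are absolute. The index $k$ is always odd, and $\ln_+x=\max(0,\ln x)$.

First, for arbitrary nuclei in an arbitrary field,

$$\boxed{\ \chi=\ln W+\sup_k\frac1k\ln_+\frac{|\gamma_k|}{T}+O(\mathcal R).\ } \tag{13}$$

Here $\gamma(t)=\sum_k\gamma_kt^k$ is the effective tunneling matrix element defined in Eq. (18), and $|\gamma_1|=\eta_*$.

Second, under the same assumptions,

$$\ln_+\frac{\eta_*}{T}-C\mathcal R\ \le\ \chi-\ln W\ \le\ \sup_k\frac1k\ln_+\frac{\eta_{k*}}{T}+C\mathcal R. \tag{14}$$

If every nucleus has $\eta_\infty=\eta$, the two sides agree. Then Eq. (2) holds in the range (12) with accuracy $\mathcal R$, for any disorder among the nuclei.

Third, consider identical nuclei with real amplitudes $f_k$, as in Eq. (4). Put $T=e^{-n\nu}$ and let $n\to\infty$ with the nucleus and $\nu>0$ fixed. Then

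$$\boxed{\ \chi=\ln W+n\Phi(\nu)+O(\ln n),\qquad \Phi(\nu)=\sup_k\frac{\max(0,\ \nu+\ln\eta_k)}{k}.\ } \tag{15}$$

Here the constant may depend on the nucleus and on $\nu$. For even $n$ there is no further condition. For odd $n$ we require that $f_k$ not take both values $\pm\eta_k$ when $\eta_k>\eta_{k-2}$. A fixed group of inequivalent nuclei may be counted as one nucleus.

According to Eq. (15), the plateau ends at $T\sim\eta_\infty^n$. Whenever $\eta_\infty>\eta$, Eq. (2) misplaces this edge by a factor exponential in $n$, and its error in $\chi$ is proportional to $n$.

## IV. Perturbation theory to all orders

### A. The two lowest levels

Let $|L\rangle$ and $|R\rangle$ be the ground states of $H_l$ and $H_r$. Put $x=E-\Delta/2$ and $y=E+\Delta/2$, and define

$$G_l=\frac{1-|L\rangle\langle L|}{H_l-x},\qquad G_r=\frac{1-|R\rangle\langle R|}{H_r-y}.$$

For complex $x,y$ with $|x|,|y|\le1/2$, both norms are at most 2, whatever the value of $n$. Feshbach's elimination of the excited states [11] gives an exact equation for the two ground state components of an eigenvector:

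$$\begin{pmatrix}X&\Gamma\\ \Gamma^*&Y\end{pmatrix}\begin{pmatrix}A_L\\A_R\end{pmatrix}=0, \tag{16}$$

$$\begin{aligned}X&=x+\sum_{j\ge0}t^{2j+2}\langle L|G_r(G_lG_r)^j|L\rangle,\\ Y&=y+\sum_{j\ge0}t^{2j+2}\langle R|G_l(G_rG_l)^j|R\rangle,\\ \Gamma&=\sum_k t^kc_k(x,y),\qquad c_{2j+1}=\langle L|(G_rG_l)^j|R\rangle .\end{aligned} \tag{17}$$

Fix a sufficiently small absolute constant $t_0\le1/8$. For complex $|t|\le2t_0$, the functions $X-x$ and $Y-y$ are $O(t^2)$, and so are their derivatives in $x,y$. The derivatives of $\Gamma$ are $O(|t|^3)$.

By the contraction principle, the resonance conditions $X=Y=0$ have a unique solution $x_0,y_0=O(t^2)$. It is analytic in $t^2$ and real for real $t$. We define

$$\gamma(t)=\Gamma\big(x_0(t),y_0(t),t\big). \tag{18}$$

This function is odd and analytic, and $|\gamma|\le2|t|<1$.

Now take $0<t\le t_0$ and $|\Delta|\le1/4$. Every level differs by at most $1/4$ from its value at $t=\Delta=0$. The two lowest levels therefore obey Eq. (16), and all others lie above $3/4$. Introduce

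$$\delta=\Delta-(y_0-x_0),\qquad \mathcal E=\sqrt{\delta^2+4|\gamma|^2}.$$

At an eigenvalue $XY=|\Gamma|^2$, so $|X|+|Y|=|X+Y|$. By the derivative bounds, the three quantities

$$Y-X-\delta,\qquad \Gamma-\gamma,\qquad X+Y-(2E-x_0-y_0)$$

are all $O(t^2|X+Y|)$. The identity $(X+Y)^2=(Y-X)^2+4|\Gamma|^2$ then gives $|X+Y|=\mathcal E[1+O(t^2)]$.

The matrix (16) increases with $E$, so its trace is nonpositive at the lower level and nonnegative at the upper one. Its null vector satisfies $X|A_L|^2=Y|A_R|^2$, and the eliminated states have weight $O(t^2)$. Using $E'=-\langle s^z\rangle$, we find

$$E_\pm=\frac{x_0+y_0}{2}\pm\frac{\mathcal E}{2}[1+O(t^2)],\qquad E_\pm'=\pm\frac{\delta}{2\mathcal E}+O(t^2). \tag{19}$$

The minimum splitting is $\Delta_{0*}=2|\gamma|[1+O(t^2)]$. Its error is relative, so the result remains useful when $\gamma$ is exponentially small.

### B. Reduction of the susceptibility

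For $t\le t_0$ and $|\Delta|\le1/4$, the higher levels have total population at most

$$2e^{1/(2T)}\big[(1+de^{-1/T})^n-1\big]\le4nd\,e^{-1/(2T)}\le4e^{-7/(16T)},$$

where we used Eq. (12). Up to an error of this order, Eq. (19) gives

$$V=\frac{\delta^2/\mathcal E^2+O(t^2)}{4\cosh^2\{\mathcal E[1+O(t^2)]/2T\}}.$$

For $|\Delta|>1/4$ we use $0\le V/T\le-F''$. By Eq. (19), $F'(\pm1/4)=\mp1/2+O(t^2+e^{-1/(8T)})$, which bounds the contribution of this region to Eq. (10). The same estimates apply to a bare TLS with parameters $\delta$ and $2|\gamma|$. Comparing the two, we obtain

$$K(t)=K_0(2|\gamma(t)|/T)+O\big(t^2+e^{-1/(8T)}\big). \tag{20}$$

The last error is not integrable against $dt/t$ at zero, so very small $t$ needs a separate bound. Let $\psi_l,\psi_r$ be the left and right components of a normalized eigenvector. They satisfy $(H_l-x)\psi_l=t\psi_r$ and $(H_r-y)\psi_r=t\psi_l$. Consequently, the distance $\varrho$ from $\Delta=y-x$ to the nearest difference between a level of $H_r$ and a level of $H_l$ obeys

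$$\varrho\le t\frac{\|\psi_r\|}{\|\psi_l\|}+t\frac{\|\psi_l\|}{\|\psi_r\|}=\frac{t}{\|\psi_l\|\|\psi_r\|}.$$

The fraction in Eq. (9) is at most $(p_\alpha+p_\beta)/2T$. Hence $T\chi_1$ is at most the thermal average of $\|\psi_l\|^2\|\psi_r\|^2$, which does not exceed $\min(1/4,t^2/\varrho^2)$. There are at most $d^{2n}$ level differences, so $K\le2d^{2n}t/T$.

The range $t<Td^{-2n}$ thus contributes $O(1)$ to the integrals of both $K$ and $K_0$. The rest of $(0,t_0)$ has logarithmic length at most $2nd+\ln(1/T)$. By Eq. (12), the error in Eq. (20) integrates to $O(1)$ there.

For large $t$ we use Bogoliubov's inequality [12] in the form

$$\chi_1\ge\frac{|\langle[s^z,s^y]\rangle|^2}{\langle[s^y,[\hat H,s^y]]\rangle}\ge\frac{2\langle s^x\rangle^2}{E_0+nM},\qquad E_0=\sqrt{\Delta^2+\Delta_0^2}.$$

It follows by applying the Cauchy–Schwarz inequality to the sum (9). Pairs of equal energy do not contribute to the commutator average.

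Next apply the Gibbs variational principle, with the bare TLS in its ground state and the nuclei maximally mixed. It shows that the mean of $-\Delta_0s^x-\Delta s^z$ is at most $-E_0/2+nM+T\ln2$. The vector $2\langle\mathbf s\rangle$ therefore lies within $(8nM/E_0)^{1/2}$ of $(\Delta_0,0,\Delta)/E_0$, and

$$\chi_1\ge\frac{\Delta_0^2}{2E_0^3}-\frac{\Delta_0\sqrt{8nM}}{E_0^{5/2}}-\frac{nM}{2E_0^2}.$$

Integration gives $1-K\le C\sqrt{nM/\Delta_0}$ for $\Delta_0\ge nM$. In the remaining range $t_0<t<nM/2$ we use $0\le K\le1$. Altogether,

$$\chi=\ln W+\int_0^{t_0}\frac{dt}{t}K_0\Big(\frac{2|\gamma(t)|}{T}\Big)+O\big(1+\ln(nM)\big). \tag{21}$$

### C. Integration over tunneling amplitudes

Denote the supremum in Eq. (13) by $\mathcal L$, and put $t_T=\min(t_0,e^{-\mathcal L})$. Then $|\gamma_k|\le Tt_T^{-k}$, so $|\gamma(t)|\le2Tt/t_T$ for $t\le t_T/2$. By Eq. (11), the integral in Eq. (21) is at most $\ln(t_0/t_T)+C=\mathcal L+O(1)$.

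For the opposite inequality we must show that different orders cannot cancel over a wide range of $t$. We use a theorem of Beurling [13]. Let $\gamma$ be analytic in a disc of radius greater than $r_2$, and let $\mathcal M(r)=\max_{|t|=r}|\gamma|$. Suppose that $r_1<r_2$ and $0<\omega<\mathcal M(r_1)$. If $S$ is the set of $r\in(r_1,r_2)$ for which $\min_{|t|=r}|\gamma|\le\omega$, then

$$\ln\frac{\mathcal M(r_2)}{\omega}>\frac{\pi}{4\sqrt2}\exp\Big(\frac12\int_S\frac{dr}{r}\Big)\ln\frac{\mathcal M(r_1)}{\omega}. \tag{22}$$

Put $\Theta=\ln(1/T)$ and choose $\omega=T\Theta$, $r_1=e\Theta t_T$, $r_2=t_0$. If $r_1\ge t_0$, then $\mathcal L=O(\ln\Theta)$ and there is nothing to prove.

Otherwise, the Cauchy estimate $|\gamma_k|\le t_0^{-k}$ shows that the supremum $\mathcal L$ is attained and that $t_T\ge t_0T$. For the maximizing $k$,

$$\mathcal M(r_1)\ge|\gamma_k|r_1^k=T(e\Theta)^k\ge e\omega .$$

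Since $\mathcal M(t_0)\le1$, Eq. (22) gives $\int_Sdr/r\le2\ln\Theta+C$. On the rest of $(r_1,t_0)$ we have $K_0\ge1-2T^2$. The integral in Eq. (21) is therefore at least $\mathcal L-3\ln\Theta-C$. This proves Eq. (13).

### D. Size of the coefficients

Write

$$G_r=\int_0^\infty d\tau\,e^{y\tau}\big(e^{-\tau H_r}-|R\rangle\langle R|\big),$$

and likewise for $G_l$. Then $c_k$ becomes an integral over $k-1$ times.

Apart from the factors $e^{x\tau_j}$ and $e^{y\tau_j}$, the integrand has two bounds. Because of the gap, its modulus is at most $e^{-|\tau|}$, where $|\tau|=\sum_j\tau_j$. It is also a signed sum of $2^{k-1}$ products $\prod_if_k^{(i)}$, in which some of the times are replaced by infinity. Its modulus is therefore at most $2^{k-1}\eta_{k*}$. A weighted geometric mean of the two bounds gives, for $0<\theta<1$,

$$|c_k(x,y)|\le(4/\theta)^{k-1}\eta_{k*}^{1-\theta},\qquad |x|,|y|\le\theta/2. \tag{23}$$

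Let $\mathcal L_*$ be the supremum in Eq. (14), and take $\theta=1/\Theta$. Then $\eta_{k*}^{1-\theta}\le eTe^{k\mathcal L_*}$. Consider the circle $|t|=r=\theta e^{-\mathcal L_*}/C$, with $C$ large enough. There $|x_0|,|y_0|\le\theta/2$, and summing Eq. (23) gives $|\gamma|\le T$.

It follows that $|\gamma_k|\le Tr^{-k}$, or $\mathcal L\le\mathcal L_*+\ln\Theta+O(1)$. This proves the upper bound in Eq. (14). The lower bound is the term $k=1$ of Eq. (13).

We turn to Eq. (15). Its upper bound is contained in Eq. (14), which also settles the case $\Phi=0$. If $\Phi>0$, the supremum is attained at a finite $k$. The case $k=1$ is immediate. For $k\ge3$ we must have $\eta_k>\eta_{k-2}$, since otherwise $k-2$ would give a larger value.

The difference $\gamma_k-c_k(0,0)$ comes from expanding the lower-order terms $t^jc_j(x_0,y_0)$. Apply Eq. (23) with $\theta=1/n$, and the Cauchy estimate on $|t|=1/(C\sqrt n)$. This bounds the difference by a power of $n$ times $\eta_{k-2}^{n-1}$.

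In $c_k(0,0)$ we may restrict the integration to $|\tau|\le n\nu'$, with any fixed $\nu'>\ln(1/\eta_k)$. The tail is exponentially smaller than $\eta_k^n$. So are all the terms containing an infinite time, by Eq. (7).

What remains is $\int f_k^n\,d\tau$. The maximum of $|f_k|$ is reached at finite positive times. Because $f_k$ is Lipschitz, a neighborhood of size $1/n$ contributes at least a constant times $n^{1-k}\eta_k^n$. For even $n$ the integrand is nonnegative. For odd $n$ the part of opposite sign is exponentially smaller, by the condition stated after Eq. (15). Thus

$$\ln|\gamma_k|=n\ln\eta_k+O(\ln n)\qquad\text{if }\eta_k>\eta_{k-2}. \tag{24}$$

Substitution into Eq. (13) proves Eq. (15).

## V. Solvable models

The problem has been reduced to one nucleus. Its state obeys $\dot\psi=-h(\tau)\psi$ with $\psi(0)=|r\rangle$, where $h$ switches between $h_l$ and $h_r$. We seek the largest modulus of the final amplitude $f=\langle l|\psi\rangle$. Alternating imaginary-time evolution has also been optimized, for a different purpose, in variational ground state calculations [14].

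### A. A general bound and spins 1 and 3/2

Let the excitation energies of $h_l$ lie in $[g_1,g_2]$, and put $\kappa=(g_2-g_1)/(2\sqrt{g_1g_2})$. We show that

$$\eta\le\eta_\infty\le\frac{\eta+\sqrt{\eta^2+\kappa^2}}{1+\sqrt{1+\kappa^2}}. \tag{25}$$

Suppose $f\ne0$, and continue the path in the left well forever, so that $\psi\to f|l\rangle$. Then $\ln(1/|f|)=\int\langle h\rangle d\tau$, with averages taken in the normalized state.

Let $\alpha_r=\arccos(|\langle r|\psi\rangle|/\|\psi\|)$, and define $\alpha_l$ in the same way. The angle $\alpha_r$ goes from zero to $\arccos\eta$, and $\alpha_l\ge\arccos\eta-\alpha_r$. It can increase only under $h_l$, at a rate no greater than $(\langle h_l^2\rangle-\langle h_l\rangle^2)^{1/2}$.

On the excited states $(h_l-g_1)(g_2-h_l)\ge0$. As in the proof of the Kantorovich inequality, this gives

$$\langle h_l^2\rangle\le(g_1+g_2)\langle h_l\rangle-g_1g_2\sin^2\alpha_l\le\frac{(1+\kappa^2)\langle h_l\rangle^2}{\sin^2\alpha_l}.$$

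Whenever $\alpha_r$ increases, we therefore have $\langle h\rangle\ge\dot\alpha_r\sin\alpha_l/\sqrt{\kappa^2+\cos^2\alpha_l}$. The coefficient of $\dot\alpha_r$ increases with $\alpha_l$, so

$$\ln\frac1{|f|}\ge\int_0^{\arccos\eta}\frac{\sin\alpha\,d\alpha}{\sqrt{\kappa^2+\cos^2\alpha}}.$$

Evaluating the integral gives Eq. (25).

The upper bound in Eq. (25) is less than one whenever $\eta<1$. A plateau of logarithmic width proportional to $n$ therefore always exists. If the excited levels coincide, then $\kappa=0$ and $\eta_\infty=\eta$. This proves the overlap law for spin 1 in the model (4), and for spin 3/2 in zero field with arbitrary nonzero field gradients.

### B. Integer spins greater than one

At short times,

$$f_3=\langle l|r\rangle+\tau_1\tau_2\big[\langle l|h_rh_l|r\rangle+O(\tau_1+\tau_2)\big].$$

In the model (4), rotate $\mathbf u_l$ about $\mathbf u_r$ by $\alpha$, and $\mathbf u_r$ about $\mathbf u_l$ by $\beta$. The overlap of the two rotated ground states is

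$$P_I\big(\cos\phi-\sin^2\phi\,[\sin\alpha\sin\beta+\cos\phi\,(1-\cos\alpha)(1-\cos\beta)]\big).$$

Apply $\partial_\alpha^2\partial_\beta^2$ at zero and use Legendre's equation. The result is

$$\langle l|h_rh_l|r\rangle=\sin^2\phi\,\big[3\cos\phi\,P_I'(\cos\phi)-2I(I+1)P_I(\cos\phi)\big].$$

Hence $\eta_3>\eta$ whenever

$$3\cos\phi\,\frac{P_I'(\cos\phi)}{P_I(\cos\phi)}>2I(I+1). \tag{26}$$

This holds on an interval adjoining every positive zero of $P_I$. The overlap law thus fails on an open set of angles for every integer $I\ge2$. For $I=3$, Eq. (26) reads $3/5<\cos^2\phi<21/25$.

### C. Exact solution for spin 2

Let $0<\phi<\pi/2$ and $q=3\cos^2\phi$, so that $\langle l|r\rangle=P_2=(q-1)/2$. We prove that, over all paths,

$$\sup f=\begin{cases}P_2,&q\ge2,\\ \tfrac12e^{\,2-4/q},&q<2,\end{cases}\qquad\qquad f\ge\min(P_2,0). \tag{27}$$

Quantize the spin along the normal to the two axes, and place the axes at azimuths $\pm\phi/2$. Both ground states lie in the invariant subspace with basis $-|0\rangle$, $(|2\rangle+|{-2}\rangle)/\sqrt2$, $(|2\rangle-|{-2}\rangle)/(i\sqrt2)$. In this basis

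$$h=\begin{pmatrix}3&-\sqrt3\cos\phi&-m\sqrt3\sin\phi\\-\sqrt3\cos\phi&1&0\\-m\sqrt3\sin\phi&0&1\end{pmatrix}, \tag{28}$$

where $m=1$ in the left well and $m=-1$ in the right one. Writing $\psi=\frac12(a,\sqrt3N\cos\phi,\sqrt3z\sin\phi)$ gives

$$\dot a=-3a+qN+(3-q)mz,\qquad \dot N=a-N,\qquad \dot z=ma-z. \tag{29}$$

The ground states are $(a,N,z)=(1,1,m)$. The flow preserves the cube $|a|,|N|,|z|\le1$.

*Reduction to symmetric paths.* The reflection $J:z\to-z$ exchanges the wells. Cut a path at any instant. Then $f=\langle\tilde\psi|J|\psi\rangle$, where $\psi$ is produced from $|r\rangle$ by the first part of the path. The state $\tilde\psi$ is produced from $|r\rangle$ by the second part, reversed and reflected.

At the beginning of the path $z=-1\le\tilde z$, and at the end $\tilde z=-1\le z$. We can therefore cut where $z=\tilde z$. For this choice,

$$f\le\tfrac12\big[\langle\psi|J|\psi\rangle+\langle\tilde\psi|J|\tilde\psi\rangle\big]. \tag{30}$$

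It remains to bound

$$\langle\psi|J|\psi\rangle=\tfrac12(qN^2-Q),\qquad Q=\tfrac12\big[qN^2+(3-q)z^2-a^2\big].$$

*Upper bound.* Equations (29) imply $\dot Q=2a^2-2Q$, which does not contain $m$. Define $\rho\ge0$ by $|N|=(1+\rho)e^{-\rho}$, and set

$$Q_0(N)=(1+2\rho)e^{-2\rho},\qquad a_0(N)=e^{-\rho}\operatorname{sgn}N.$$

Both functions are continued by zero at $N=0$. They satisfy $dQ_0/dN=4a_0$ and $Q_0=2a_0N-a_0^2$. Therefore

$$\Big(\frac{d}{d\tau}+2\Big)(Q-Q_0)=2(a-a_0)^2\ge0. \tag{31}$$

Initially $Q=Q_0=1$, so $Q\ge Q_0$ at all times. Thus

$$\langle\psi|J|\psi\rangle\le\tfrac12e^{-2\rho}\big[q(1+\rho)^2-1-2\rho\big]. \tag{32}$$

The derivative of the right side is $\rho e^{-2\rho}[2-q(1+\rho)]$. Its maximum lies at $\rho=0$ for $q\ge2$, and at $\rho_*=2/q-1$ for $q<2$. The maximum values are those given in Eq. (27).

*Sharpness.* For $q\ge2$ a single crossing reaches the bound. For $q<2$, allow $m$ to take intermediate values. On $0\le\tau\le\rho_*$, Eqs. (29) have the solution

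$$a=e^{-\tau},\quad N=(1+\tau)e^{-\tau},\quad z=-we^{-\tau},\quad m=-\dot w,\qquad w=\sqrt{\frac{3+4\tau-q(1+\tau)^2}{3-q}}.$$

On this interval $w\ge1$ and $0\le\dot w\le(2-q)/(3-q)<1$, so $|m|<1$. This solution, followed by its reversed reflection, gives $f=\frac12e^{-2\rho_*}$. By the Trotter formula it is a limit of paths that switch rapidly between $m=\pm1$. In control theory such a solution is called a singular arc [15].

*Lower bound.* Define

$$f_\pm=\tfrac14[a+qN\pm(3-q)z],\qquad g_\pm=\tfrac14[qN\pm(2-q)z],$$

so that $f_+=\langle l|\psi\rangle$. For $m=\pm1$, Eqs. (29) give

$$\dot a=4(f_m-a),\qquad \dot f_m=0,\qquad \dot f_{-m}=2(3-q)(g_{-m}-f_{-m}),$$

$$\dot g_m=a/2-g_m,\qquad \dot g_{-m}=P_2a-g_{-m}.$$

All five quantities start at or above $p=\min(P_2,0)$. As long as this remains true, each is constant or relaxes toward a value not below $p$, because $p\le a\le1$. None can therefore fall below $p$. This completes the proof of Eq. (27).

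It follows that $\eta_\infty>\eta$ precisely for $q_c<q<2$, where $q_c\approx0.909$ solves $e^{2-4/q}=1-q$. In terms of the angle,

$$\boxed{\ \eta_\infty=\tfrac12\exp\Big(2-\frac{4}{3\cos^2\phi}\Big),\qquad 35.3^\circ<\phi<56.6^\circ,\ } \tag{33}$$

and $\eta_\infty=|P_2|$ outside this interval. The lower bound in Eq. (27) also verifies the sign condition, so Eq. (15) holds for both parities of $n$.

*Infinitely many slopes.* In the interval (33), no finite $k$ attains $\eta_\infty$. Suppose one did, and take the smallest. By Eq. (7), its optimal path has finite positive times.

Equality in Eqs. (30)–(32) requires the first part of this path to end at $\rho=\rho_*>0$, with $a=a_0(N)$ throughout. Then $\dot N=a_0-N$ forces $\dot\rho=1$, so $a=e^{-\tau}$. But during the first stay in the left well $a=P_2+(1-P_2)e^{-4\tau}$, a contradiction.

Thus $\eta_k<\eta_\infty$ for every $k$. As $\nu$ decreases to $\ln(1/\eta_\infty)$, the maximizing $k$ in Eq. (15) tends to infinity. The convex function $\Phi$ consequently has infinitely many straight segments, which accumulate at the edge of the plateau.

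*Orthogonal ground states.* At $q=1$ the overlap vanishes, and Eq. (2) predicts a plateau down to $T=0$. Solving Eqs. (29) gives instead

$$f_3=\tfrac29(e^{-\tau_1}-e^{-4\tau_1})(e^{-\tau_2}-e^{-4\tau_2}),\qquad \eta_3=2^{-13/3},\qquad\eta_\infty=\tfrac12e^{-2}.$$

Here $\gamma_1=0$ and $\gamma_3=\int f_3^n\,d\tau>0$. In particular, $\gamma_3=1/8$ for $n=1$ and $\gamma_3=1/400$ for $n=2$. For every fixed $n$, Eq. (21) yields

$$\chi=\ln W+\tfrac13\ln(1/T)+O(1),\qquad T\to0, \tag{34}$$

with an $n$-dependent constant.

For large $n$ the slope $1/5$ occurs as well. Comparing the lines in Eq. (15) shows that $\eta_5>\sqrt{\eta_3\eta_\infty}\approx0.0579$ is sufficient. Take all four times equal to $\ln(4/3)$. At the midpoint, Eqs. (29) give $(a,N,z)\approx(0.5140,0.7805,-0.5637)$, so $f_5=(a^2+N^2-2z^2)/4>0.059$.

## VI. Weak mismatch and the effect of a magnetic field

For any spin and field, $\eta_\infty=\eta$ when $\epsilon=\|h_l-h_r\|$ is below a positive threshold that depends only on $M$. In this section constants may depend on $M$.

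Let $\sigma(\tau)$ equal 1 in the left well and 0 in the right one. Extend it by 0 before the path and by 1 after it. Write $\psi\propto|r\rangle+\xi$ with $\xi\perp|r\rangle$, and put $v=h_l-h_r$. Then

$$\dot\xi=-h_r\xi+\sigma U(\xi),\qquad U(\xi)=\big[-1+(|r\rangle+\xi)\langle r|\big]\,v\,(|r\rangle+\xi).$$

On the unit ball, the norm and the Lipschitz constant of $U$ are at most $4\epsilon$. Since the gap is at least one, $\|\xi\|\le4\epsilon$ for small $\epsilon$.

The left ground state corresponds to $\xi_l=\xi(\infty)$, which satisfies $U(\xi_l)=h_r\xi_l$. With $\zeta=\|\xi_l\|$,

$$\sup\|\xi\|\le M\zeta+4\epsilon(\sup\|\xi\|+\zeta).$$

Hence $\|\xi\|=O(\zeta)$, and

$$\xi(\tau)=\int_{-\infty}^\tau d\tau'\,\sigma(\tau')\,e^{-(\tau-\tau')h_r}\big[h_r\xi_l+O(\epsilon\zeta)\big].$$

Insert this expression into the exact relation

$$\frac{d}{d\tau}\ln\langle l|\psi\rangle=-(1-\sigma)\frac{\langle\xi_l|h_r|\xi\rangle}{1+\langle\xi_l|\xi\rangle}.$$

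Integrating the real part gives

$$\ln\frac{\eta}{|f|}\ge\zeta^2\int_0^\infty du\,\mathcal N(u)\big[e^{-Mu}-C\epsilon e^{-u}\big],\qquad \mathcal N(u)=\int d\tau\,\sigma(\tau)[1-\sigma(\tau+u)]. \tag{35}$$

The function $\mathcal N$ is subadditive. Indeed, if $\sigma$ drops from 1 to 0 across an interval, it also does so across one of any two parts of that interval.

Subadditivity gives $\mathcal N(u)\le(2/u)\int_0^u\mathcal N$. Dividing $u\ge1$ into $\lceil u\rceil$ equal parts then gives $\mathcal N(u)\le8u\int_0^1\mathcal N$. The integral in Eq. (35) is therefore at least $(e^{-M}-9C\epsilon)\int_0^1\mathcal N$. For small $\epsilon$ this is nonnegative, so $|f|\le\eta$ for every path.

A strong magnetic field brings any nucleus into this regime. In units of its gap, which approaches the Zeeman splitting $E_Z$, one has $M\to2I$ and $\epsilon=O(b/E_Z)$. The field therefore removes all fractional slopes at a finite strength independent of $n$. The remaining plateau has logarithmic width $\ln(1/\eta_*)=O(nb^2/E_Z^2)$, within the accuracy of Eq. (14). This confirms its suppression by the field, predicted in Refs. [6,7].

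## VII. Relation to real systems

Table 1 collects the cases treated above.

| Nuclei | $\eta_\infty$ | Slopes below the plateau |
|---|---|---|
| $I=3/2$, arbitrary gradients, zero field | $\eta$ | 1 |
| $I=1$, model (4) | $\eta$ | 1 |
| Any spin, weak mismatch or strong field | $\eta$ | 1 |
| $I=2$, outside the interval (33) | $\eta$ | 1 |
| $I=2$, inside the interval (33) | Eq. (33) | infinitely many values $1/k$ |
| $I=3$, $23.6^\circ<\phi<39.2^\circ$, even $n$ | greater than $\eta$ | at least one fractional |

*Table 1. The plateau ends at $T\sim\eta_\infty^n$. Slopes refer to large $n$ and are given in units of the standard slope.*

The first row includes the quadrupolar isotopes of Na, K and Ba in the glasses discussed in Ref. [6]. Both examples evaluated there, $I=1$ and $I=2$ with $\cos\phi=1/3$, also obey the overlap law.

No stable nucleus has spin 2. However, every real symmetric $3\times3$ matrix is, up to a constant, the quadrupole Hamiltonian of a spin 1. The two matrices (28) have the same spectrum. They therefore also describe a spin-1 nucleus, such as $^{14}$N, in a suitable non-axial field gradient that rotates rigidly. Spin 3 is realized by $^{10}$B.

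Observing the fractional slopes would be demanding. They occur at temperatures that fall exponentially with $n$, and a broad distribution of angles would smear them. The most favorable case is a small tunneling group with a large quadrupole constant and a well-defined rotation that makes the two ground states nearly orthogonal. Equation (34) shows that one nucleus is enough.

## VIII. Discussion and conclusions

Below the nuclear gap, the resonant dielectric constant is set by the order of tunneling that first produces a splitting of order $T$. Equation (13) expresses this for arbitrary nuclei with non-degenerate ground states. Equation (15) reduces the large-$n$ problem to the optimization of a single-nucleus amplitude. The result of Refs. [6,7] is the term $k=1$ of these formulas.

Expansions in the number of crossings are standard for oscillator and spin baths [1,2]. What is new here is that their higher terms can control the exponent in $n$ even when $\Delta_0$ is exponentially smaller than the nuclear gap. Displaced oscillators cannot show this effect. Their state remains a coherent state centered between the two minima, and every stay in the right well reduces its overlap with the left ground state.

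The results have several limits. The logarithmic error does not distinguish the plateau heights $\ln(W/b)$ and $\ln(W/nb)$, and Eq. (12) excludes the upper edge of the plateau. Kramers nuclei with $I\ge5/2$ in zero field are not covered. For complex amplitudes $f_k$, Eqs. (13) and (14) hold, but interference may invalidate Eq. (15). As in Ref. [6], we have considered the adiabatic response of non-interacting TLS's.

Within these limits, the logarithmic width of the plateau is $n\ln(1/\eta_\infty)$ to leading order. An estimate of the number of tunneling atoms from this width, as proposed in Ref. [6], must therefore use $\eta_\infty$ in place of $\eta$. The slope below the plateau gives the number of barrier crossings in the dominant tunneling process.
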